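\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\B}[1]{{\mathbb #1}}
\newcommand{\C}[1]{{\mathcal #1}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\B C\B P}
\newcommand{\Ham}{\operatorname{Ham}}

\begin{document}

\title[Independent Hamiltonian characteristic classes]
{On the number of algebraically independent Hamiltonian characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of algebraically independent Hamiltonian
characteristic classes of a closed symplectic manifold is bounded
linearly by its Betti numbers, and is controlled neither by its
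dimension nor by its symmetries. It can be arbitrarily large for simply
connected K\"ahler manifolds of real dimension fourteen, and also for
simply connected K\"ahler manifolds which are not uniruled and admit no
symplectic circle action.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected symplectic $2n$-manifold $(M,\om)$ and the
universal fibration
$$
M\to E\stackrel{\pi}\to B\Ham(M)
$$
of its group of Hamiltonian diffeomorphisms. Exactly one class
$\Om\in H^2(E)$, the {\em coupling class}, extends $[\om]$ and
satisfies $\pi_!(\Om^{n+1})=0$; see \cite{GLS,LM}. The {\em Hamiltonian
characteristic classes} are the fibre integrals
$$
\mu_k:=\pi_!(\Om^{n+k})\in H^{2k}(B\Ham(M)),\qquad k\geq 2.
$$
Gal, K\k edra and Tralle \cite{GKT} ask when these classes are nonzero
and how far they are algebraically independent. We write $\rho(M)$ for
the supremum of the sizes of algebraically independent subsets of
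$\{\mu_2,\mu_3,\ldots\}$.

Reznikov \cite{Rez} proved that $\mu_2,\ldots,\mu_{n+1}$ are
independent for $\cp^n$. For a generic coadjoint orbit of a compact
semisimple group $G$, independence in the degrees of the generators of
$H^*(BG)$ is the main theorem of \cite{GKT}. Related results for toric
and flag manifolds are in \cite{JK,KM,K2}. These proofs restrict the
classes to the classifying space of a compact group acting on $M$, and
we know of no earlier proof of independence that works otherwise. Such
a restriction detects at most $n$ independent classes, because a torus
in $\Ham(M)$ has dimension at most $n$. It detects nothing unless $M$
is uniruled, by a theorem of McDuff \cite{McU}. For rational ruled
surfaces the classifying space is in fact built from those of compact
subgroups \cite{AGK}.

One might therefore expect that $\rho(M)\leq n$, and that $\rho(M)=0$
in the absence of circle actions. Our main result shows that both
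expectations fail, and gives the bound which does hold. Put
$b(M):=\dim H^{\rm even}(M)$.

\begin{theorem}\label{T:main}
Let $r\geq 2$ be an integer.
\begin{enumerate}
\item
There is a closed simply connected K\"ahler manifold $M$ of real
dimension $14$ such that $\mu_2,\ldots,\mu_r$ are algebraically
independent in $H^*(B\Ham(M))$. It satisfies $b(M)=96r+C$, where $C$
does not depend on $r$.
\item
There is a closed simply connected K\"ahler manifold $M$ of real
dimension $4r+8$, which is not uniruled and has no nontrivial
symplectic circle action, such that $\mu_2,\ldots,\mu_r$ are
algebraically independent in $H^*(B\Ham(M))$. Moreover, none of the
classes $\mu_k$, $k\geq 2$, is nilpotent.
\item
Every closed connected symplectic manifold $M$ of dimension $2n$
satisfies
$$
\rho(M)\leq 2b(M)-n-2.
$$
\end{enumerate}
\end{theorem}

By Reznikov's theorem the inequality in (3) is an equality for $\cp^n$.
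By (1) its linear growth cannot be improved even in a fixed dimension.
The polynomial algebra in (2) restricts trivially to every compact Lie
subgroup of $\Ham(M)$, since these subgroups are finite.

The examples come from a source of independence which needs no group
action. Fix an area form $\nu$ on $S^2$ of total area one. For a closed
connected symplectic four-manifold $(W,\om)$ and a smooth map
$f\colon W\to S^2$, define a function $\{f\}$ and a number $\eps(f)$ by
$$
2f^*\nu\wedge\om=\{f\}\,\om^2,\qquad \eps(f)=\int_W f^*\nu\wedge\om.
$$
In Darboux coordinates on the sphere, $\{f\}$ is the Poisson bracket of
the two components of $f$. We call $W$ {\em thin} if for every $\eta>0$
there is a map $f$ with $\max|\{f\}|<\eta$ and $\eps(f)\neq 0$. A
product of two $2$-tori with incommensurable areas is thin, and so is a
K3 surface with a generic K\"ahler form (Lemma \ref{L:thin}).
Multiplication by a thin manifold turns nonvanishing on spheres into
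algebraic independence.

\begin{theorem}\label{T:spheres}
Let $N$ be any closed connected symplectic manifold and let
$$
\C K:=\{k\geq 1\,|\,\mu_{k+1}\text{ does not vanish on }
\pi_{2k+2}(B\Ham(N))\}.
$$
Let $W$ be thin. Then the classes $\mu_k\in H^{2k}(B\Ham(W\times N))$
with $k\in\C K$, $k\geq2$, are algebraically independent. If
$1\in\C K$, then no class $\mu_k$, $k\geq 2$, of $W\times N$ is
nilpotent.
\end{theorem}

Both theorems are proved in Section \ref{S:proof}. In Section
\ref{S:examples} we show that a thin factor at least doubles the number
of independent classes of a projective space. In Section
\ref{S:infinite} we show that the finiteness in Theorem
\ref{T:main}(3) does not extend to the whole ring: for a certain
K\"ahler threefold, $H^*(B\Ham(M))$ contains a polynomial algebra on
infinitely many generators.

\begin{remark}
Several ingredients have precedents. Proposition \ref{P:couple} is a
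version of the coupling construction \cite{Th,GLS}. It rests on the
observation of Sternberg and Weinstein \cite{We} that no bound on the
curvature is needed for a bundle pulled back to a cotangent bundle. The
smallest possible size of a Poisson bracket under topological
constraints is studied in \cite{BEP}, and the flexibility of irrational
tori and K3 surfaces is familiar from packing problems \cite{LMS,EV}.
Deducing independence from additivity over disjoint supports follows
Miller \cite{Mi}. Families of blow-ups were used to study
symplectomorphism groups by K\k edra \cite{K1} and McDuff \cite{McB}.
The proof of Theorem \ref{T:main}(3) adapts the use of Schur functors
for tautological rings by Randal-Williams \cite{RW}.
\end{remark}

\subsection{Conventions}
Cohomology has real coefficients unless stated otherwise. Products of
symplectic manifolds carry the product form. We omit pull-backs along
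obvious projections from the notation, and we also write $\nu$ for the
class of the form $\nu$. A symplectic manifold is {\em uniruled} if it
has a nonzero genus zero Gromov--Witten invariant with a point
constraint in a nonzero homology class.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{S:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Coupled bundles}
By a {\em coupled bundle} we mean a smooth fibre bundle
$\pi\colon P\to Y$ with closed connected fibres, together with a closed
two-form $\tau$ on $P$ which is nondegenerate on every fibre. Coupled
bundles pull back under smooth maps. If the fibres have dimension $2n$,
we put
$$
m_k(\tau):=\pi_!([\tau]^{n+k})\in H^{2k}(Y),\qquad k\geq 0.
$$

We use two standard facts, see \cite{GLS} and \cite[Section 2.1]{LM}.
Every Hamiltonian fibration over a manifold is isomorphic to a smooth
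one whose fibrewise symplectic form extends to such a form $\tau$.
Conversely, a coupled bundle over a simply connected manifold is a
Hamiltonian fibration. In the latter case the coupling class is
$[\tau]-c$, where $c=m_1/((n+1)m_0)$, and so
\begin{equation}\label{E:normal}
\mu_k=\sum_{i=0}^k\binom{n+k}{i}(-c)^i\,m_{k-i}.
\end{equation}
Thus, for $k\geq 2$, the difference $\mu_k-m_k$ is a polynomial in
$m_1,\ldots,m_{k-1}$, and it vanishes if $m_1=0$.

The next statement moves a two-sphere from the base of a bundle into
its fibre. The symplectic form on the new fibre does not depend on the
bundle, however large its curvature is. Only the map $f$ does.

\begin{proposition}\label{P:couple}
Let $B$ be a closed simply connected manifold with a base point $b_0$.
Let $(P,\tau)$ be a coupled bundle over $B\times S^2$ whose restriction
to $\{b_0\}\times S^2$ is the product $(S^2\times N,\om_N)$, where
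$\dim N=2n$. Write
$$
m_k(\tau)=a_k+a'_k\,\nu,\qquad a_k\in H^{2k}(B),\quad a'_k\in H^{2k-2}(B).
$$
There is $\eta>0$ with the following property. For every closed
connected symplectic four-manifold $(W,\om)$ and every
$f\colon W\to S^2$ with $\max|\{f\}|<\eta$, there is a coupled bundle
$(E,\tau')$ over $B$ with fibre $(W\times N,\om+\om_N)$ and with
\begin{equation}\label{E:loop}
m_k(\tau')=\binom{n+2+k}{2}\,v\,a_k+(n+2+k)\,\eps(f)\,a'_{k+1},
\end{equation}
where $v=\int_W\om^2$.
\end{proposition}

\begin{proof}
Let $P_b$ be the part of $P$ over $\{b\}\times S^2$. It has dimension
$2n+2$ and $\nu\wedge\tau^n$ is a volume form on it. Hence there is a
smooth function $K$ on $P$ such that
$$
\tau^{n+1}=(n+1)K\,\nu\wedge\tau^n\quad\text{on every }P_b.
$$
Since $P$ is compact, we can choose $\eta>0$ with $\eta\max|K|<1$.

Let $E$ be the pull-back of $P$ by
${\rm id}\times f\colon B\times W\to B\times S^2$, regarded as a bundle
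over $B$, and let $\tau'=\om+\tau$. This form is closed. On a fibre
$E_b$ we have $\om^3=0$, and also $\tau^{n+2}=0$ because $\tau$ comes
from $P_b$. Therefore, on $E_b$,
\begin{align*}
(\tau')^{n+2}
&=\binom{n+2}{2}\om^2\wedge\tau^n+(n+2)\,\om\wedge\tau^{n+1}\\
&=\binom{n+2}{2}\bigl(1+K\{f\}\bigr)\,\om^2\wedge\tau^n.
\end{align*}
The form $\om^2\wedge\tau^n$ is a volume form on $E_b$ and
$1+K\{f\}>0$. So $(E,\tau')$ is a coupled bundle, and its fibre over
$b_0$ is $(W\times N,\om+\om_N)$.

Integrating $[\tau']^{n+2+k}$ along the fibres of $E\to B\times W$
gives
$$
\sum_{i=0}^2\binom{n+2+k}{i}[\om]^i
\bigl(a_{k+2-i}+a'_{k+2-i}\,f^*\nu\bigr).
$$
Integrating this over $W$ gives \eqref{E:loop}.
\end{proof}

\subsection{Thin manifolds}
Let $W$ be a complex K3 surface with a holomorphic symplectic form
$\sigma$. By Yau's theorem \cite{Yau} every K\"ahler class $\kappa$
contains a unique Ricci-flat K\"ahler form $\om_\kappa$, and it depends
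continuously on $\kappa$. The corresponding metric is hyperk\"ahler.
Its self-dual harmonic two-forms are parallel and are spanned by
$\om_\kappa$, $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$.
Each nonzero form in this three-dimensional space is a K\"ahler form
for some K3 complex structure on $W$. The forms in this space which are
orthogonal to it are the real parts of the holomorphic two-forms of
that structure; see \cite[Chapter 7]{Huy}.

The classes $a=\kappa+\operatorname{Re}(z[\sigma])$, with $z\in\B C$,
fill an open set $A\subset H^2(W)$. We represent $a$ by the form
$\om_a:=\om_\kappa+\operatorname{Re}(z\sigma)$, which is thus K\"ahler
for a suitable complex structure.

\begin{lemma}\label{L:thin}
\begin{enumerate}
\item
The torus $\B R^4/\B Z^4$ with the form
$dx_1\wedge dy_1+\lambda\,dx_2\wedge dy_2$ is thin for every irrational
$\lambda>0$.
\item
The K3 surface $(W,\om_a)$ is thin for all $a$ in a dense $G_\delta$
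subset of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a smooth map $h\colon T^2\to S^2$ of degree one and write
$h^*\nu=\phi\,dx\wedge dy$. For integers $p,q$ let
$F=(x_1+x_2,\,py_1+qy_2)\colon T^4\to T^2$ and $f=h\circ F$. Then
$$
\eps(f)=p\lambda+q,\qquad
\{f\}=\frac{p\lambda+q}{\lambda}\;\phi\circ F.
$$
The number $p\lambda+q$ can be made nonzero and arbitrarily small.

(2) Let $A_\eta$ be the set of those $a\in A$ for which some map $f$
satisfies $\max|\{f\}|<\eta$ and $\eps(f)\neq 0$ with respect to
$\om_a$. This set is open. By the Baire theorem it suffices to show
that its closure contains every rational class $a\in A$.

The rational quadratic space $a^\perp$ has signature $(2,19)$. By
Meyer's theorem it contains an integral class $\ell\neq0$ with
$\ell^2=0$. The self-dual part $\ell^+$ of $\ell$ is nonzero, so it is
a K\"ahler class for a complex structure $I$ as above. The self-dual
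classes orthogonal to $\ell^+$ are orthogonal to $\ell$. Hence $\ell$
has type $(1,1)$ for $I$. Since $a\cdot\ell^+=a\cdot\ell=0$, the form
$\om_a$ is the real part of an $I$-holomorphic two-form.

A complex K3 surface with a nonzero integral $(1,1)$-class of square
zero admits an elliptic fibration; see \cite[Chapter 11]{Huy}, and
\cite[Chapter 17]{Huy} for the nonprojective case. Let
$f\colon(W,I)\to\cp^1$ be such a fibration. The form $f^*\nu$ has type
$(1,1)$, so $f^*\nu\wedge\om_a=0$ at every point. Its class is nonzero,
since it pairs positively with a K\"ahler class. Consequently every
$a'$ which is close enough to $a$ and satisfies
$a'\cdot[f^*\nu]\neq0$ belongs to $A_\eta$.
\end{proof}

\subsection{From spheres to polynomials}
The bundles to which we apply Proposition \ref{P:couple} are pulled
back by the following maps. The case $p=1$ is needed only in Section
\ref{S:infinite}.

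\begin{lemma}\label{L:spread}
Let $Y$ be a pointed manifold and $p\in\{1,2\}$. Let
$g_i\in\pi_{2k_i+p}(Y)$, where $k_i\geq1$ and $i=1,\ldots,s$. For
$j\geq1$ put $B=\prod_i(S^{2k_i})^j$, and let $y_i\in H^{2k_i}(B)$ be
the sum of the generators of the $j$ spheres in the $i$-th group.
\begin{enumerate}
\item
The monomials in $y_1,\ldots,y_s$ with all exponents at most $j$ are
linearly independent.
\item
There is a smooth map $\psi\colon B\times S^p\to Y$, sending
$\{b_0\}\times S^p$ to the base point, such that for every class
$x\in H^*(Y)$ of positive degree
$$
\psi^*x=\sum_i\langle x,g_i\rangle\,y_i\,\nu .
$$
Here $\nu$ generates $H^p(S^p)$. For every sphere $S$ in the $i$-th
group, the restriction of $\psi$ to $S\times S^p$ is homotopic to the
collapse onto $S\wedge S^p$ followed by $g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials in (1) are nonzero and lie in different K\"unneth
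summands. For (2), represent each $g_i$ by a smooth map which is
constant near the base point. Choose disjoint closed discs
$D_S\subset S^p$, one for each sphere factor $S$ of $B$. If $S$ belongs
to the $i$-th group, define $\psi$ on $B\times D_S$ as the composition
$$
B\times D_S\to S\times D_S\to S\wedge(D_S/\partial D_S)
=S^{2k_i+p}\stackrel{g_i}\longrightarrow Y.
$$
Send all other points to the base point. The formula holds because
$\psi$ factors through the wedge of the spheres
$S\wedge(D_S/\partial D_S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spheres}]
Let $\C K'\subset\C K$ be finite. For $k\in\C K'$ choose
$g_k\in\pi_{2k+2}(B\Ham(N))$ with
$\gamma_k:=\langle\mu_{k+1},g_k\rangle\neq0$. These classes define a
Hamiltonian fibration over a wedge of spheres, and hence a coupled
bundle over a manifold $Y$ homotopy equivalent to this wedge. Since
$H^2(Y)=0$, its form represents the coupling class.

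Fix $j$ and pull this bundle back by the map
$\psi\colon B\times S^2\to Y$ of Lemma \ref{L:spread}. In the notation
of Proposition \ref{P:couple} we have $a_k=0$ for $k\geq1$. Moreover,
$a'_{k+1}=\gamma_ky_k$ for $k\in\C K'$, and $a'_{k+1}=0$ otherwise. As
$W$ is thin, the proposition applies with $\eps(f)\neq0$. We obtain a
Hamiltonian fibration over $B$ with fibre $W\times N$ for which $m_k$
is a nonzero multiple of $y_k$ if $k\in\C K'$, and is zero for all
other $k\geq1$.

If $1\notin\C K'$, then $\mu_k=m_k$ for this fibration. By Lemma
\ref{L:spread}(1) the universal classes $\mu_k$, $k\in\C K'$, satisfy
no nonzero polynomial relation of degree at most $j$. The symplectic
manifold $W\times N$ does not depend on $j$, so they satisfy none at
all.

If $\C K'=\{1\}$, put $2n'=\dim(W\times N)$. Then \eqref{E:normal}
reduces to
$$
\mu_k=(1-k)\binom{n'+k}{k}m_0\,(-c)^k,
$$
which is a nonzero multiple of $y_1^k$ for $k\geq2$. Hence
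$\mu_k^l\neq0$ whenever $kl\leq j$, and again $j$ is arbitrary.
\end{proof}

\subsection{Families of blow-ups}\label{SS:blow}
Let $(Z,\om_Z)$ be a closed K\"ahler manifold of complex dimension
$n\geq2$, and let $X\subset Z$ be a closed complex submanifold,
possibly equal to $Z$. Let $C_r(X)$ be the space of $r$-tuples of
distinct points of $X$. Blowing up $C_r(X)\times Z$ along the $r$
tautological sections gives a bundle $\C N\to C_r(X)$. Its fibre over a
configuration is the blow-up of $Z$ at that configuration. Denote the
exceptional divisors by $D_i$ and their dual classes by $e_i$.

The class $-e_i$ is represented by a closed real $(1,1)$-form
$\theta_i$ which is positive on the fibres of $D_i\to C_r(X)$, and
these forms can be given disjoint supports \cite[Section 3.3.3]{Vo}. On
a fibre of $\C N$ the pull-back of $\om_Z$ is semipositive, and its
null vectors are the vectors tangent to the exceptional divisors.
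Therefore, over a relatively compact open set $Y\subset C_r(X)$, the
form
$$
\tau=\om_Z+\sum_i\delta_i\theta_i
$$
is K\"ahler on all fibres for all sufficiently small
$\delta_1,\ldots,\delta_r>0$. This makes $\C N|_Y$ a coupled bundle. If
a circle acts holomorphically on $Z$ and fixes $X$ pointwise, then it
acts on each fibre of $\C N$. Averaging makes $\tau$ invariant, and
preserves both its class and its positivity on the fibres.

For a complex vector bundle $V$, let $s_k(V)$ be the component of
$c(V)^{-1}$ in degree $2k$.

\begin{lemma}\label{L:blow}
Let $P$ be the fibrewise blow-up of a smooth bundle $P_0$ of closed
complex $n$-manifolds along disjoint sections with normal bundles
$V_1,\ldots,V_r$. If $a\in H^2(P_0)$ restricts to zero on each of the
sections, then
$$
\pi_!\Bigl(a-\sum_i\delta_ie_i\Bigr)^{n+k}
=\pi_!(a^{n+k})-\sum_i\delta_i^{n+k}s_k(V_i),
$$
where the first term on the right may be computed on $P_0$.
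\end{lemma}

\begin{proof}
We have $ae_i=0$, and $e_ie_l=0$ for $i\neq l$. The class $-e_i$
restricts to the hyperplane class $\zeta$ of $D_i=\B P(V_i)$. So the
fibre integral of $(-e_i)^{n+k}$ is minus the fibre integral of
$\zeta^{n-1+k}$ over $\B P(V_i)$, that is, $-s_k(V_i)$. Finally, the
blow-down map has degree one on the fibres.
\end{proof}

We shall move the centres of the blow-ups along spheres in the
following manifolds.

\begin{lemma}\label{L:X}
For every $d\geq2$ there is a simply connected projective manifold
$X_d$ of complex dimension $2d$, with ample canonical bundle, such that
$c_k(TX_d)$ does not vanish on $\pi_{2k}(X_d)$ for $2\leq k\leq d$.
\end{lemma}

\begin{proof}
The grassmannian $G$ of $d$-planes in $\B C^{2d+1}$ has dimension
$d(d+1)>2d$. Let $X_d\subset G$ be a general complete intersection of
dimension $2d$, cut out by hypersurfaces of high degree. Its canonical
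bundle is ample by the adjunction formula. By the Lefschetz theorem it
is simply connected and $\pi_i(X_d)\to\pi_i(G)$ is onto for $i\leq2d$.

Let $S$ and $Q$ be the tautological and the quotient bundle on $G$. The
homotopy fibre of the map $G\to BU(d)$ classifying $S$ is a
$(2d+2)$-connected Stiefel manifold. So for $2\leq k\leq d$ there is a
map $S^{2k}\to X_d$ along which $\operatorname{ch}(S)=d+x$ with
$0\neq x\in H^{2k}(S^{2k})$. Along this map
$\operatorname{ch}(Q)=d+1-x$, and hence
$$
\operatorname{ch}_k(TG)=\operatorname{ch}_k(S^*\otimes Q)
=\bigl((-1)^k(d+1)-d\bigr)x\neq0.
$$
The normal bundle of $X_d$ is a sum of line bundles, so it is trivial
on $S^{2k}$. On this sphere $c_k$ is a nonzero multiple of
$\operatorname{ch}_k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(1)}
{\em The manifold.}
Let $X=X_2$ and choose $g\in\pi_4(X)$ with
$\gamma:=\langle c_2(TX),g\rangle\neq0$. Let $Z=X\times\cp^1$ with a
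product K\"ahler form and with the circle rotating the second factor.
We identify $X$ with the fixed component $X\times\{0\}$.

Fix a configuration $(x_1,\ldots,x_r)\in C_r(X)$. Since $X$ has real
dimension eight, $g$ is represented by a sphere based at $x_i$ which
avoids the other points. Moving the $i$-th point along this sphere,
with the other points fixed, defines $g_i\colon S^4\to C_r(X)$. Let $Y$
be a connected relatively compact open set containing these $r$
spheres. Section \ref{SS:blow} gives a coupled bundle over $Y$ with an
invariant form $\tau$. We choose $\delta_1,\ldots,\delta_r$ pairwise
distinct.

Let $N$ be the fibre over $(x_1,\ldots,x_r)$, let $W$ be a thin
K\"ahler K3 surface, and put $M=W\times N$. This is a simply connected
K\"ahler manifold of real dimension $14$, and
$b(M)=24\,(2b(X)+4r)$.

\smallskip
{\em A family of bundles.}
Fix $j\geq1$. Apply Lemma \ref{L:spread} to $g_1,\ldots,g_r$ with
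$p=2$. We get $B'=(S^2)^{rj}$, classes $y_i\in H^2(B')$ and a map
$$
\psi=(\psi_1,\ldots,\psi_r)\colon B'\times S^2\to Y\subset X^r
$$
such that
\begin{equation}\label{E:psi}
\psi_i^*H^2(X)=0,\qquad \psi_i^*c(TX)=1+\gamma\,y_i\,\nu.
\end{equation}
Let $P'=\psi^*\C N$, with the pulled back form $\tau$ and the fibrewise
circle action. Let $\xi$ be the generating vector field. As $P'$ is
simply connected, $\iota_\xi\tau=dH$ for some function $H$. If
$\vartheta$ is a connection form on the Hopf bundle
$S^{2j+1}\to\cp^j$, then $\tau+d(H\vartheta)$ descends to a closed form
$\hat\tau$ on
$$
P:=S^{2j+1}\times_{S^1}P'.
$$
It restricts to $\tau$ over each point of $\cp^j$. Thus $(P,\hat\tau)$
is a coupled bundle over $B\times S^2$, where $B=\cp^j\times B'$, and
it satisfies the hypothesis of Proposition \ref{P:couple}.

\smallskip
{\em Its characteristic classes.}
Let $R=S^{2j+1}\times_{S^1}\cp^1$. Let $L\to\cp^j$ be the normal bundle
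of the section of $R$ given by $0\in\cp^1$. The class $u:=-c_1(L)$
generates $H^2(\cp^j)$. The bundle $P$ is the fibrewise blow-up of
$P_0=B'\times S^2\times X\times R$ along $r$ sections with normal
bundles $V_i=\psi_i^*TX\oplus L$.

Let $a\in H^2(P_0)$ be the sum of the K\"ahler class of $X$ and of the
class on $R$ which extends the K\"ahler class of $\cp^1$ and vanishes
on the above section of $R$. By \eqref{E:psi} the class $a$ vanishes on
the centres of the blow-up. The classes $[\hat\tau]$ and
$a-\sum\delta_ie_i$ agree on the fibre $P'$ of $P\to\cp^j$, so they
differ by a multiple of $u$. After adding a constant to $H$ we may
assume that they are equal.

The class $\pi_!(a^{5+k})$ comes from $\cp^j$, and
$c(V_i)^{-1}=(1-\gamma y_i\nu)(1-u)^{-1}$ by \eqref{E:psi}. So Lemma
\ref{L:blow} gives, for all $k\geq1$,
$$
a_k=\alpha_ku^k,\qquad
a'_{k+1}=\gamma\,u^{k-1}\sum_{i=1}^r\delta_i^{6+k}y_i,
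$$
with some $\alpha_k\in\B R$. Apply Proposition \ref{P:couple} with a
map $f$ such that $\eps(f)\neq0$. We obtain a Hamiltonian fibration
over $B$ with fibre $M$ and with
\begin{equation}\label{E:mk}
m_k=\binom{7+k}{2}v\,\alpha_ku^k
+(7+k)\,\eps(f)\,\gamma\,u^{k-1}\sum_{i=1}^r\delta_i^{6+k}y_i,
\qquad k\geq1.
\end{equation}

\smallskip
{\em Independence.}
Regard the right hand sides of \eqref{E:mk} as elements of the
polynomial ring $\B R[u,y_1,\ldots,y_r]$. The matrix
$(\delta_i^{6+k})_{1\leq i,k\leq r}$ is invertible, because the
$\delta_i$ are distinct and nonzero. Hence $u,m_1,\ldots,m_r$ generate
the field $\B R(u,y_1,\ldots,y_r)$, and so $m_1,\ldots,m_r$ are
algebraically independent. The substitution \eqref{E:normal} is
triangular, so the polynomials representing $\mu_2,\ldots,\mu_r$ are
algebraically independent as well.

By Lemma \ref{L:spread}(1) the homomorphism
$\B R[u,y_1,\ldots,y_r]\to H^*(B)$ is injective in cohomological
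degrees up to $2j$. Therefore $\mu_2,\ldots,\mu_r\in H^*(B\Ham(M))$
satisfy no homogeneous relation of degree at most $2j$. The symplectic
manifold $M$ was chosen before $j$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{T:main}(2)}
Apply Section \ref{SS:blow} to $Z=X=Y=X_{r+1}$, with a single point
blown up with a small weight $\delta$. Let $N$ be a fibre. Its complex
dimension is $n=2r+2$.

For $2\leq k\leq r+1$ choose $g\colon S^{2k}\to X$ with
$g^*c_k(TX)\neq0$. The bundle $g^*\C N$ is the blow-up of
$S^{2k}\times X$ along the graph of $g$. Since $H^2(S^{2k})=0$, its
form represents the coupling class, and Lemma \ref{L:blow} applies with
$a=[\om_Z]$. It gives
$$
\mu_k(g^*\C N)=-\delta^{n+k}s_k(g^*TX)=\delta^{n+k}g^*c_k(TX)\neq0.
$$
So the set $\C K$ of Theorem \ref{T:spheres} contains $1,\ldots,r$. Let
$W$ be a thin K\"ahler K3 surface and let $M=W\times N$. This is a
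simply connected K\"ahler manifold of real dimension $4r+8$, and the
statements about the classes $\mu_k$ follow from Theorem
\ref{T:spheres}.

Both $W$ and $N$ have nonzero pluricanonical forms, so neither is
covered by rational curves. Thus some point of $M$ lies on no rational
curve, and $M$ is not uniruled. McDuff \cite{McU} proved that every
closed symplectic manifold with a nontrivial Hamiltonian circle action
is uniruled. Since $M$ is simply connected, it has no nontrivial
symplectic circle action. \qed

\subsection{The upper bound}
Let $M$ be any closed connected symplectic $2n$-manifold. Put $b=b(M)$
and $b'=\dim H^{\rm odd}(M)$. In the universal fibration let
$h_i:=\pi_!(\Om^i)$. Thus $h_i=0$ for $i<n$, the class $h_n$ is a
nonzero constant, $h_{n+1}=0$, and $h_{n+k}=\mu_k$ for $k\geq2$.

\begin{lemma}\label{L:hankel}
For all integers $j_0,\ldots,j_b\geq0$ we have
$$
\Bigl(\det\bigl(h_{s+j_t}\bigr)_{0\leq s,t\leq b}\Bigr)^{b'+1}=0.
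$$
\end{lemma}

\begin{proof}
Let $\lambda$ be the rectangular Young diagram with $b+1$ rows and
$b'+1$ columns, and let $q$ be the number of its boxes. Let $S^\lambda$
be the corresponding irreducible representation of the symmetric group
$\Sigma_q$. Let $E^q$ be the $q$-fold fibre product of the universal
fibration, with factors indexed by the boxes.

The group $\Sigma_q$ acts on $H^*(M^q)=H^*(M)^{\otimes q}$ by
permutations with Koszul signs. The hook theorem of Berele and Regev
\cite{BR} says that a diagram occurs in this representation only if its
$(b+1)$-st row has at most $b'$ boxes. So $S^\lambda$ does not occur.
The Serre spectral sequence of $E^q\to B\Ham(M)$ is equivariant, and
hence $S^\lambda$ does not occur in $H^*(E^q)$ either.

Let $\Om_{t,l}\in H^2(E^q)$ be the coupling class of the factor in row
$t$ and column $l$. The product of Vandermonde determinants
$$
\Delta=\prod_{l=0}^{b'}\det\bigl(\Om_{t,l}^{\,s}\bigr)_{0\leq s,t\leq b}
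$$
is the Specht polynomial of shape $\lambda$, evaluated on these
classes. In a polynomial ring the Specht polynomial generates a copy of
$S^\lambda$. It follows that $\Delta=0$ in $H^*(E^q)$. Now multiply
$\Delta$ by $\prod_{t,l}\Om_{t,l}^{\,j_t}$ and integrate over the fibre
$M^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $\C R$ be the commutative algebra generated by the classes $\mu_k$,
and consider an algebraically independent set of these classes. The
nonzero polynomials in them form a multiplicative subset of $\C R$ not
containing zero. Choose a prime ideal $\mathfrak p$ disjoint from it.
Our classes remain independent in the field of fractions $F$ of
$\C R/\mathfrak p$, so it is enough to bound the transcendence degree
of $F$ over $\B R$.

By Lemma \ref{L:hankel} the rows of the matrix
$(h_{s+j})_{0\leq s\leq b,\,j\geq0}$ are linearly dependent over $F$.
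Thus there are $d\leq b$ and $\beta_0,\ldots,\beta_{d-1}\in F$ such
that
$$
h_{j+d}=\beta_0h_j+\cdots+\beta_{d-1}h_{j+d-1}\quad\text{for all }j\geq0.
$$
Since $h_0=\cdots=h_{n-1}=0$ and $h_n\neq0$, we have $d\geq n+1$. If
$d\geq n+2$, then $F$ is generated by $\beta_0,\ldots,\beta_{d-1}$ and
$h_{n+2},\ldots,h_{d-1}$. If $d=n+1$, then $0=h_{n+1}=\beta_nh_n$, and
$F$ is generated by $\beta_0,\ldots,\beta_{n-1}$. In both cases there
are $2d-n-2\leq2b-n-2$ generators.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{S:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Projective spaces}
We have seen that $\rho(\cp^n)=n$. The next result shows that $\rho$
exceeds half the dimension already for $T^2\times T^2\times\cp^3$, when
the areas of the tori are incommensurable.

\begin{proposition}\label{P:cpn}
If $W$ is thin then $\rho(W\times\cp^n)\geq2n$.
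\end{proposition}

\begin{proof}
Thinness is invariant under scaling, so we may assume that a line in
$\cp^n$ has area one. Let $\lambda_1,\ldots,\lambda_n$ be the standard
generators of the cohomology of $B=(\cp^j)^n$, and put
$\lambda_0=-\lambda_1-\cdots-\lambda_n$. Given integers
$l_0,\ldots,l_n$ with sum zero, let $V\to B\times S^2$ be the sum of
the line bundles with Chern classes $-(\lambda_i+l_i\nu)$. It is
trivial over $\{b_0\}\times S^2$, and we choose a unitary connection
which is trivial there. The Chern form of the hyperplane bundle makes
$\B P(V)$ a coupled bundle as in Proposition \ref{P:couple}, with
$\sum m_kt^k=\prod_i(1-t(\lambda_i+l_i\nu))^{-1}$. Formula
\eqref{E:loop} becomes
\begin{equation}\label{E:cpn}
\sum_{k\geq0}\frac{m_k(\tau')}{n+2+k}\,t^k
=\prod_{i=0}^n\frac1{1-t\lambda_i}\cdot
\sum_{i=0}^n\frac{v/2+w_i}{1-t\lambda_i},
\qquad w_i=\eps(f)\,l_i.
\end{equation}

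Regard $\lambda$ and $w$ as complex vectors with coordinate sum zero.
Then \eqref{E:cpn} and \eqref{E:normal} express each $\mu_k$ as a
polynomial in $2n$ variables. For general $(\lambda,w)$ the function
\eqref{E:cpn} has double poles at the points $1/\lambda_i$ and vanishes
to order $n+2$ at infinity. Expanding its product with $t^{n+1}$ in
partial fractions, we get
$$
\sum_{k\geq0}\frac{m_k(\tau')}{(n+2+k)!}\,t^{n+2+k}
=\sum_{i=0}^nq_i(t)e^{\lambda_it}
$$
with nonzero polynomials $q_i$. Passing to the coupling class
multiplies this series by $e^{-ct}$. So the values of the $\mu_k$
determine the set of numbers $\lambda_i-c$, and hence $c$, because
$\sum\lambda_i=0$. They therefore determine \eqref{E:cpn}, and with it
$(\lambda,w)$ up to a permutation. It follows that some $2n$ of the
polynomials $\mu_k(\lambda,w)$ are algebraically independent.

Take a nonzero homogeneous polynomial in these $2n$ classes. It yields
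a nonzero polynomial $Q(\lambda,w)$. Choose $j$ larger than the degree
of $Q$. Choose one map $f$ with $\eps(f)\neq0$ to which Proposition
\ref{P:couple} applies for all of the finitely many bundles with
$0\leq l_1,\ldots,l_n\leq j$. For one of these bundles
$Q(\lambda,\eps(f)l)$ is a nonzero polynomial in $\lambda$, and so it
is nonzero in $H^*(B)$.
\end{proof}

\subsection{The range of the construction}
Multiplying the fibres of a Hamiltonian fibration by a fixed closed
symplectic manifold multiplies each $\mu_k$ by a positive constant.
Hence examples as in Theorem \ref{T:main}(1) exist in every even
dimension at least $14$. We do not decide here whether $\rho$ is
bounded in the dimensions from $4$ to $12$.

A four-manifold with a rational symplectic class is never thin. Indeed,
$|\eps(f)|\leq\frac v2\max|\{f\}|$, while $\eps(f)$ then lies in a
discrete subgroup of $\B R$. Thus the symplectic classes in Theorem
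\ref{T:main}(1) and (2) are irrational, and our argument leaves open
whether they can be chosen rational.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application to the full cohomology ring}\label{S:infinite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

K\k edra \cite{K1} and Pinsonnault \cite{Pi} found blow-ups for which
the cohomology ring of the Hamiltonian group is not finitely generated.
We use the method of Section \ref{S:proof} to obtain infinitely many
independent classes on the classifying space.

\begin{theorem}\label{T:infinite}
Let $N$ be an abelian surface blown up at two points. There is a
K\"ahler form on $M=T^2\times N$ such that $H^*(B\Ham(M))$ contains a
polynomial algebra on infinitely many generators of degree two.
\end{theorem}

Let $Z$ be the abelian surface blown up at one point, and let
$\C N\to Z$ be the coupled bundle of Section \ref{SS:blow} with $X=Y=Z$
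and $r=1$. We take for $N$ its fibre over a base point which is not on
the exceptional curve. Write $\C H(N)$ for the monoid of self homotopy
equivalences of $N$. Taking the clutching class of the pull-back of
$\C N$ defines a homomorphism
$\partial\colon\pi_3(Z)\to\pi_2(\C H(N))$.

\begin{lemma}\label{L:rank}
The image of $\partial$ has infinite rank.
\end{lemma}

\begin{proof}
The universal covers of $Z$ and $N$ are blow-ups of $\B C^2$ along
infinite discrete sets, so they are homotopy equivalent to infinite
wedges of two-spheres. The rational homotopy Lie algebra of such a
wedge is free, and it embeds in the tensor algebra of
$U=\pi_2\otimes\B Q$. In particular,
$\pi_3\otimes\B Q\subset U\otimes U$ has infinite dimension. The
Whitehead product of $x\in\pi_3\otimes\B Q$ and $w\in U$ is
$\pm(x\otimes w-w\otimes x)$. Hence
\begin{equation}\label{E:wh}
[x,w]=0\text{ and }w\neq0\quad\Longrightarrow\quad x\in\B Q\,[w,w].
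\end{equation}

It remains to show that every $g\in\ker\partial$ is a torsion element.
The bundle $g^*\C N$ is fibre homotopy equivalent to $S^3\times N$, by
an equivalence which is the identity on $N$. Let
$s'\in\pi_3(g^*\C N)$ be the class of the first factor. Its Whitehead
products with $\pi_2(N)$ vanish.

Complex vector bundles over $S^3$ are trivial, so the exceptional
divisor of $g^*\C N$ is $S^3\times\cp^1$. Put the base point on it, and
let $s\in\pi_3(g^*\C N)$ and $e\in\pi_2(N)$ be the classes of its two
factors. Then $[s,e]=0$. We can write $s=s'+x$ with $x\in\pi_3(N)$, and
it follows that $[x,e]=0$.

Let $\beta\colon g^*\C N\to S^3\times Z\to Z$ be the blow-down followed
by the projection. Then $\beta_*s=g$, $\beta_*e=0$ and
$\beta_*\pi_2(N)=\pi_2(Z)$. Now work rationally. By \eqref{E:wh} the
class $x$ is a multiple of $[e,e]$, so $\beta_*x=0$. The class
$\beta_*s'$ has zero Whitehead product with all of $\pi_2(Z)$, so it
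vanishes by \eqref{E:wh} as well. Thus $g=\beta_*s'+\beta_*x$ is
rationally trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:infinite}]
Give $T^2$ the form $dx\wedge dy$. Represent an element of
$\pi_2(\C H(N))$ by a map $\gamma(t,x)$ on the unit square which is the
identity of $N$ on the boundary. The formula
$$
\Phi(\gamma)(t)\colon(x,y,z)\mapsto(x,y,\gamma(t,x)z)
$$
defines a homomorphism $\Phi\colon\pi_2(\C H(N))\to\pi_1(\C H(M))$. We
claim that it is injective. If $\Phi(\gamma)=0$, then restricting to
$y=0$ and projecting to $N$ shows that $t\mapsto\gamma(t,\cdot)$ is
contractible in the free loop space of $\C H(N)$. The evaluation
fibration of the free loop space has a section, so this loop is also
contractible in the based loop space. Hence $\gamma=0$.

By Lemma \ref{L:rank} there are $g_1,g_2,\ldots\in\pi_3(Z)$ such that
the elements $\Phi(\partial g_i)$ are rationally independent. Choose
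homomorphisms $\pi_1(\C H(M))\to\B R$ dual to them. They define classes
$$
z_1,z_2,\ldots\in\operatorname{Hom}(\pi_1(\Ham(M)),\B R)=H^2(B\Ham(M)).
$$

Fix $s$ and $j$, and apply Lemma \ref{L:spread} to $g_1,\ldots,g_s$
with $p=1$. We get $B=(S^2)^{sj}$ and a coupled bundle $(P,\tau)$ over
$B\times S^1$, where $P=\psi^*\C N$. Let $x$ be the coordinate on this
circle, and let $E=P\times S^1$, with $y$ the coordinate on the new
factor. On a fibre of $E\to B$ we have $\tau^3=0$, since $\tau$ comes
from a five-manifold. So the cube of $\tau+dx\wedge dy$ restricts to
the volume form $3\,dx\wedge dy\wedge\tau^2$. Thus $E\to B$ is a
coupled bundle, and hence a Hamiltonian fibration, with fibre $M$.

Over each sphere in the $i$-th group its clutching class in
$\pi_1(\C H(M))$ is $\Phi(\partial g_i)$, up to a sign fixed by the
orientation conventions. Therefore $z_i$ pulls back to $\pm y_i$ for
$i\leq s$. By Lemma \ref{L:spread}(1) the classes $z_1,\ldots,z_s$
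satisfy no nonzero polynomial relation of degree at most $j$. Since $s$
and $j$ are arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK}
M.~Abreu, G.~Granja and N.~Kitchloo.
Compatible complex structures on symplectic rational ruled surfaces.
{\em Duke Math. J.}, 148:539--600, 2009.

\bibitem{BR}
A.~Berele and A.~Regev.
Hook Young diagrams with applications to combinatorics and to
representations of Lie superalgebras.
{\em Adv. Math.}, 64:118--175, 1987.

\bibitem{BEP}
L.~Buhovsky, M.~Entov and L.~Polterovich.
Poisson brackets and symplectic invariants.
{\em Selecta Math. (N.S.)}, 18:89--157, 2012.

\bibitem{EV}
M.~Entov and M.~Verbitsky.
Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds.
{\em J. Topol. Anal.}, 8:589--626, 2016.

\bibitem{GKT}
\'S.~Gal, J.~K\k edra and A.~Tralle.
On the algebraic independence of Hamiltonian characteristic classes.
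arXiv:1005.2038.

\bibitem{GLS}
V.~Guillemin, E.~Lerman and S.~Sternberg.
{\em Symplectic fibrations and multiplicity diagrams}.
Cambridge University Press, 1996.

\bibitem{Huy}
D.~Huybrechts.
{\em Lectures on K3 surfaces}.
Cambridge University Press, 2016.

\bibitem{JK}
T.~Januszkiewicz and J.~K\k edra.
Characteristic classes of smooth fibrations.
arXiv:math/0209288.

\bibitem{K1}
J.~K\k edra.
Evaluation fibrations and topology of symplectomorphisms.
{\em Proc. Amer. Math. Soc.}, 133:305--312, 2005.

\bibitem{K2}
J.~K\k edra.
On the cohomology of classifying spaces of groups of homeomorphisms.
arXiv:1010.2922.

\bibitem{KM}
J.~K\k edra and D.~McDuff.
Homotopy properties of Hamiltonian group actions.
{\em Geom. Topol.}, 9:121--162, 2005.

\bibitem{LM}
F.~Lalonde and D.~McDuff.
Symplectic structures on fiber bundles.
{\em Topology}, 42:309--347, 2003.

\bibitem{LMS}
J.~Latschev, D.~McDuff and F.~Schlenk.
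The Gromov width of 4-dimensional tori.
{\em Geom. Topol.}, 17:2813--2853, 2013.

\bibitem{McB}
D.~McDuff.
The symplectomorphism group of a blow up.
{\em Geom. Dedicata}, 132:1--29, 2008.

\bibitem{McU}
D.~McDuff.
Hamiltonian $S^1$-manifolds are uniruled.
{\em Duke Math. J.}, 146:449--507, 2009.

\bibitem{Mi}
E.~Y. Miller.
The homology of the mapping class group.
{\em J. Differential Geom.}, 24:1--14, 1986.

\bibitem{Pi}
M.~Pinsonnault.
Maximal compact tori in the Hamiltonian groups of 4-dimensional
symplectic manifolds.
arXiv:math/0612565.

\bibitem{RW}
O.~Randal-Williams.
Some phenomena in tautological rings of manifolds.
{\em Selecta Math. (N.S.)}, 24:3835--3873, 2018.

\bibitem{Rez}
A.~G. Reznikov.
Characteristic classes in symplectic topology.
{\em Selecta Math. (N.S.)}, 3:601--642, 1997.

\bibitem{Th}
W.~P. Thurston.
Some simple examples of symplectic manifolds.
{\em Proc. Amer. Math. Soc.}, 55:467--468, 1976.

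\bibitem{Vo}
C.~Voisin.
{\em Hodge theory and complex algebraic geometry I}.
Cambridge University Press, 2002.

\bibitem{We}
A.~Weinstein.
A universal phase space for particles in Yang--Mills fields.
{\em Lett. Math. Phys.}, 2:417--420, 1978.

\bibitem{Yau}
S.-T. Yau.
On the Ricci curvature of a compact K\"ahler manifold and the complex
Monge--Amp\`ere equation, I.
{\em Comm. Pure Appl. Math.}, 31:339--411, 1978.

\end{thebibliography}

\end{document}
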